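\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PH}{\operatorname{PH}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}

\title{Shub's example without bunching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $r=1,2,\dots,\infty$, we prove that on a $C^r$ open and dense subset of the Shub class of diffeomorphisms of $\TT^4$, all hyperbolic periodic points of stable index $2$ are homoclinically related and their homoclinic class is $\TT^4$. Liang, Saghin, Yang and Yang obtained this conclusion for $r\geq2$ under bunching conditions. We also prove that every $C^{1+\alpha}$ diffeomorphism of the class, with no bunching or genericity assumption, has at most one measure of maximal entropy: all ergodic measures with entropy larger than that of the base are homoclinically related. An example shows that this threshold is sharp, and that genericity cannot be dropped for periodic points.
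\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

The diffeomorphisms of $\TT^4$ constructed by Shub \cite{Sh} are robustly transitive without being Anosov. Their center bundle has dimension two and need not split, so the invariant manifolds of two periodic points have no a priori reason to meet transversally. Liang, Saghin, F.~Yang and J.~Yang \cite{LSYY} showed that, for points of stable index $2$, they do so for an open and dense set of maps satisfying three bunching conditions.

Here we remove the bunching conditions, include the $C^1$ topology, and examine what remains true without genericity.

\subsection{Shub class}

We consider \emph{partially hyperbolic} diffeomorphisms $f$ of $\TT^4$, with a continuous invariant splitting $E^s\oplus E^c\oplus E^u$ of dimensions $1,2,1$. This means that, for some Riemannian metric, the functions
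$$
\lambda_s=\|Df|E^s\|,\quad \lambda_c^-=m(Df|E^c),\quad \lambda_c^+=\|Df|E^c\|,\quad \lambda_u=\|Df|E^u\|
$$
satisfy $\lambda_s<\min\{1,\lambda_c^-\}$ and $\lambda_u>\max\{1,\lambda_c^+\}$. Here $m(L)=\|L^{-1}\|^{-1}$.

Take hyperbolic automorphisms $A,B$ of $\TT^2$ whose unstable eigenvalues satisfy $|\lambda_A|>|\lambda_B|$. Denote by $\PH^0_{A,B}$ the connected component of $A\times B$ in the space of partially hyperbolic diffeomorphisms. By Fisher, Potrie and Sambarino \cite{FPS}, each of its elements has an invariant center foliation $\cF^c$ by $C^1$ tori, besides the strong foliations $\cF^s$ and $\cF^u$.

\begin{definition}[\cite{LSYY}]
The \emph{Shub class} $\SH^r$ consists of the $C^r$ maps $f$ which lie in some $\PH^0_{A,B}$ and have a fixed point $p$ such that $f$ is Anosov on the leaf $\Lambda=\cF^c(p)$.
\end{definition}

This class is $C^1$ open and closed under inversion. The \emph{bunched class} $\SH^r_b$ of \cite{LSYY} is defined by requiring
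\begin{equation}\label{e.bunch}
\lambda_s<\lambda_c^-/\lambda_c^+\quad\text{and}\quad \lambda_c^+/\lambda_c^-<\lambda_u
\end{equation}
on all of $\TT^4$, together with two more conditions on $\Lambda$:
$$
\lambda_s<(\lambda_c^-)^2\le(\lambda_c^+)^2<\lambda_u,\qquad
\lambda_s<\lambda_c^-/(\lambda_c^+)^2\le\lambda_c^+/(\lambda_c^-)^2<\lambda_u.
$$
We write $\SH^r_{lb}$ for the larger open class in which we only require \eqref{e.bunch}, and only on $\Lambda$.

\subsection{Results}

By a \emph{saddle} we mean a hyperbolic periodic point of stable index $2$. Two saddles are \emph{homoclinically related} if the unstable manifold of each has a transverse intersection with the stable manifold of the other. The \emph{homoclinic class} of $p$ is the closure of the set of saddles related to $p$.

The main theorem of \cite{LSYY} says that, for $2\le r\le\infty$, all saddles are homoclinically related on a $C^2$ open and $C^r$ dense subset of $\SH^r_b$. Our first result contains it.

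\begin{main}\label{A}
For every $r\in\{1,2,\dots,\infty\}$ there is a $C^r$ open and dense subset $\cU^r$ of the whole class $\SH^r$ such that all saddles of any $f\in\cU^r$ are homoclinically related. For $r\geq2$, the set $\cU^r$ contains a $C^2$ open and $C^r$ dense subset of $\SH^r_{lb}$.
\end{main}

Thus bunching only affects the topology in which we obtain openness. For $r>2$, we do not know whether a $C^2$ open and $C^r$ dense set also exists outside $\SH^r_{lb}$.

Following Buzzi, Crovisier and Sarig \cite{BCS}, two hyperbolic ergodic measures $\mu,\nu$ are \emph{homoclinically related} if $W^u(x)\pitchfork W^s(y)\neq\emptyset$ for all $x$ in a set of positive $\mu$-measure and all $y$ in a set of positive $\nu$-measure, and the same holds with $\mu,\nu$ exchanged. This is an equivalence relation. We identify a periodic orbit with its invariant measure.

\begin{maincor}\label{B}
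For $f\in\cU^r$ the homoclinic class of $p$ is $\TT^4$. If moreover $f$ is $C^{1+\alpha}$, all its hyperbolic ergodic measures of stable index $2$ are homoclinically related.
\end{maincor}

For measures of large entropy there are no exceptional maps. Recall that an \emph{equilibrium state} of a potential $\varphi$ is an invariant probability maximizing $h_\mu(f)+\int\varphi\,d\mu$. The supremum is the pressure $P_{top}(\varphi)$.

\begin{main}\label{C}
Let $f$ be any $C^{1+\alpha}$ diffeomorphism in $\SH^1\cap\PH^0_{A,B}$, with $\alpha>0$.
\begin{enumerate}
\item Every ergodic measure with entropy larger than $\log|\lambda_A|$ is homoclinically related to $p$.
\item A H\"older potential with $P_{top}(\varphi)>\sup\varphi+\log|\lambda_A|$ has at most one equilibrium state. If it exists, it is Bernoulli and its support is the homoclinic class of $p$. It does exist when $f$ is $C^\infty$.
\end{enumerate}
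Item (2) applies whenever $\sup\varphi-\inf\varphi<\log|\lambda_B|$. In particular, every $f\in\SH^\infty$ has exactly one measure of maximal entropy.
\end{main}

Finally, $\cU^r$ cannot be the whole class, and the bound in Theorem~\ref{C}(1) is optimal.

\begin{main}\label{D}
For suitable $A,B$ there is a volume preserving $f\in\SH^\infty_b\cap\PH^0_{A,B}$ which has a fixed saddle, and a hyperbolic ergodic measure of stable index $2$ and entropy $\log|\lambda_A|$, neither of which is homoclinically related to $p$.
\end{main}

Uniqueness of equilibrium states was proved in \cite{LSYY} on their open and dense subset of $\SH^r_b$. Earlier results of Newhouse and Young \cite{NY}, Carvalho and P\'erez \cite{CP} and \'Alvarez \cite{Al} use an invariant subfoliation or a dominated splitting of the center. For recent finiteness results on other skew products, see Dong and Qiao \cite{DQ} and the references there.

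From \cite{LSYY} we take the strategy of comparing every saddle with the Anosov leaf, and the idea of perturbing along several homoclinic leaves and counting dimensions. Their proof differentiates the holonomies between center leaves, which are only H\"older in our setting. We use instead periodic points with non-real center eigenvalues. These are created from tangencies, in the spirit of Newhouse \cite{N1} and Bonatti, D\'\i az and Pujals \cite{BDP}. The case $r=1$ also needs a form of the property SH of Pujals and Sambarino \cite{PS}, obtained by a construction akin to a blender \cite{BD}.

\section{Preliminaries}

Throughout, $f\in\SH^1\cap\PH^0_{A,B}$. For nearby maps, $p$ and $\Lambda$ denote the continuations. Lengths are measured in the flat metric, and a \emph{$u$-arc} is an arc in a leaf of $\cF^u$. The letter $C$ denotes constants that may change from line to line.

\subsection{Holonomies between center leaves}

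Lift $f$ to $\RR^4$ so that it fixes a lift of $p$. We use the same letters for objects and their lifts. By Franks \cite{F1} there is a continuous map $H=(\pi,\beta):\RR^4\to\RR^2\times\RR^2$, commuting with integer translations, such that $H\circ f=(A\times B)\circ H$. It depends continuously on $f$, and $H(p)=0$. We use the following facts from \cite[Theorems A, B and Sections 3--5]{FPS}.
\begin{itemize}
\item The center leaves are the fibers of $\pi$, and form a topological fibration of $\TT^4$.
\item The preimages under $\pi$ of the stable and unstable lines of $A$ are $C^1$ leaves tangent to $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$, respectively.
\item The map $\pi$ sends each leaf of $\cF^s$ or $\cF^u$ homeomorphically onto a stable or unstable line of $A$, respectively.
\end{itemize}
Let $e^s,e^u$ be unit eigenvectors of $A$. We get flows $h^s_t,h^u_t$ along $\cF^s,\cF^u$, defined by $\pi\circ h^*_t=\pi+te^*$. They permute the center leaves, they are jointly continuous in the point, $t$ and $f$, and $f\circ h^u_t=h^u_{\lambda_At}\circ f$.

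Let $\xi:\RR^4\to\RR$ be the unstable coordinate of $\beta$, so that $\xi\circ f=\lambda_B\xi$. It is uniformly continuous, so it takes the same value at forward asymptotic points. Integer translations change $\xi$ by constants. Hence it makes sense to say that $\xi$ is constant on an arc of $\TT^4$.

\begin{remark}\label{r.compact}
Let $P$ be an immersed $C^1$ three-manifold without boundary, transverse to $E^u$. Suppose that every leaf of $\cF^u$ has an iterate meeting $P$. By compactness there are $T,j_0$ such that every open $u$-arc of length $T$ meets $\bigcup_{|j|\le j_0}f^j(P)$. Since $u$-arcs are expanded, for each $\epsilon>0$ there is $n_1$ such that every open $u$-arc $J$ of length $\epsilon$ satisfies $f^i(J)\cap P\ne\emptyset$ for some $0\le i\le n_1$. For fixed $\epsilon$ only a compact part of $P$ is involved, so this property persists under $C^1$ small perturbations of $f$ and of that part.
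\end{remark}

\subsection{The stable set of the Anosov leaf}

The torus $\Lambda$ is a hyperbolic set of stable index $2$. Its stable set is
$$
W^s(\Lambda)=\bigcup_{T>0}\Sigma_T,\qquad \Sigma_T=\bigcup_{|t|\le T}h^s_t(\Lambda).
$$
Since $\RR e^s$ is dense in $\TT^2$, this set meets every $u$-arc densely. Similarly, $W^u(\Lambda)=\bigcup_th^u_t(\Lambda)$ meets every strong stable arc densely.

The set $W^s(\Lambda)$ is laminated by the surfaces $W^s(z)$, $z\in\Lambda$. Their tangent planes have the form $E^s\oplus L^s$, where $L^s\subset E^c$ is an invariant line field. On each $\Sigma_T$, the field $L^s$ is uniformly contracted and depends continuously on the point and on $f$.

\begin{lemma}\label{l.level}
On a lift of a center leaf contained in $W^s(\Lambda)$, each level set of $\xi$ is a properly embedded $C^1$ line tangent to $L^s$, and it projects injectively to $\TT^4$.
\end{lemma}

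\begin{proof}
The map $\beta:\Lambda\to\TT^2$ is a homotopy equivalence which semiconjugates the Anosov map $f|\Lambda$ to $B$. By Franks and Manning \cite{F1,Man} it is a homeomorphism. So the level sets in $\Lambda$ are the stable curves of $f|\Lambda$, and the lemma holds for $\Lambda$. Any other leaf is $h^s_t(\Lambda)$ for some $t$. The homeomorphism $h^s_t$ preserves $\xi$. It sends the stable curve of $z$ to $W^s(z)\cap h^s_t(\Lambda)$, which is a transverse intersection inside $W^s(\Lambda)$.
\end{proof}

If $x$ is a saddle, $W^u(x)$ is saturated by $\cF^u$ and tangent to $E^{cu}$. Hence $TW^u(x)=E^u\oplus\ell$ for a continuous line field $\ell\subset E^c$ on $W^u(x)$. The center leaves cut $W^u(x)$ along $C^1$ curves tangent to $\ell$. We call their subarcs \emph{center arcs}. Invariant manifolds always carry their intrinsic topology.

\begin{definition}
A \emph{tangency} is a point $y\in W^u(x)\cap W^s(\Lambda)$, for some saddle $x$, with $\ell(y)=L^s(y)$.

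A \emph{flat continuum} is a compact connected subset $\gamma$ of a center leaf in $\RR^4$, not reduced to a point, such that $\xi$ is constant on $h^u_t(\gamma)$ for each $t$ near $0$.
\end{definition}

Flatness passes to iterates, to nontrivial subcontinua, and to $h^u_t(\gamma)$ for small $t$.

\begin{lemma}\label{l.flat}
Let $x$ be a saddle, and let $O\subset W^u(x)$ be an open set with no transverse intersection with $W^s(p)$. Then every point of $O\cap W^s(\Lambda)$ is a tangency, and $\xi$ is constant on each center arc in $O$. In particular, if $O\ne\emptyset$, then $f$ has both a tangency and a flat continuum.
\end{lemma}

\begin{proof}
If $\ell(y)\neq L^s(y)$, then $O$ is transverse at $y$ to $W^s(z)$ for some $z\in\Lambda$. As $W^s(p)\cap\Lambda$ is dense in $\Lambda$, the surface $W^s(p)$ accumulates in the $C^1$ sense on compact parts of $W^s(z)$. So it also meets $O$ transversally, a contradiction.

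Let $\gamma\subset O$ be a compact center arc. For a dense set of small $t$, the arc $h^u_t(\gamma)$ lies in $O\cap W^s(\Lambda)$, so it is tangent to $L^s$. The lengths of its forward iterates tend to zero, and thus $\xi$ is constant on it. By continuity this holds for all small $t$.
\end{proof}

\subsection{Orbits avoiding an open set}

\begin{lemma}\label{l.dim}
Let $f\in\SH^\infty$ and let $U$ be an open set meeting $\Lambda$. Then the set
$Z=\{w\in\Sigma_1: f^n(w)\notin U\text{ for all }n\geq0\}$
has upper box dimension smaller than $3$.
\end{lemma}

\begin{proof}
We work in the three-manifold $W^s(\Lambda)$. The stable plane field $E^s\oplus L^s$ is H\"older on $\Sigma_2$ (see \cite[Section 6.1]{BS}). Let $J_n$ be the norm of the map induced by $Df^n$ on the line bundle $E^{cs}/(E^s\oplus L^s)$. Then $\log J_1$ is H\"older, with some exponent $\theta$. By hyperbolicity, there is $\lambda>1$ such that on $\Sigma_2$
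$$
J_n\geq C^{-1}\lambda^n,\qquad \|Df^n|E^{cs}\|\le CJ_n.
$$

Fix a small $\epsilon>0$. Given $w\in Z$ and a small $\rho>0$, let $n$ be the largest integer with $\rho J_n(w)\le\epsilon$. We claim that $\frac12\le J_j/J_j(w)\le2$ on the ball $B(w,\rho)$ for all $j\le n$. If this holds up to $j<n$, then for $i\le j$ the diameter of $f^i(B(w,\rho))$ is at most $C\rho J_i(w)\le C\epsilon\lambda^{i-n}$. So $\log J_{j+1}$ oscillates by at most $C\epsilon^\theta<\log2$ on the ball, which proves the claim.

Take a curve through $w$ of length $\rho/2$, almost orthogonal to $E^s\oplus L^s$. Its image under $f^n$ has length comparable to $\epsilon$. As $\rho\to0$ we have $n\to\infty$ uniformly in $w$, so these images accumulate only on unstable arcs of $f|\Lambda$ of length at least $\epsilon/C$.

Choose $z_0\in\Lambda$ and $\delta>0$ such that $U$ contains the $3\delta$-ball about $z_0$. The unstable foliation of $f|\Lambda$ is minimal, so there is $k$ such that the $k$-th iterate of each of these arcs passes within $\delta$ of $z_0$. For small $\rho$ we thus find $w'\in B(w,\rho/2)$ with $d(f^{n+k}(w'),z_0)<2\delta$. Since $f^{n+k}$ is $C/\rho$-Lipschitz on $B(w,\rho)$, the ball $B(w',\rho/C)$ misses $Z$.

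Hence $Z$ is uniformly porous. In a chart, this gives an integer $M$ such that $Z$ misses one of the $M^3$ equal subcubes of every small cube. Its upper box dimension is therefore at most $\log(M^3-1)/\log M$.
\end{proof}

\subsection{Hyperbolic measures and equilibrium states}

We quote three results. In all of them $f$ is $C^{1+\alpha}$.

\begin{theorem}[{Katok \cite{K}; see \cite[Supplement]{KH} and \cite[Section 2]{BCS}}]\label{t.katok}
Let $\mu$ be a hyperbolic ergodic measure and $\epsilon>0$. There is a transitive, locally maximal hyperbolic set with entropy larger than $h_\mu(f)-\epsilon$, whose periodic orbits have the stable index of $\mu$ and are homoclinically related to $\mu$.
\end{theorem}

\begin{theorem}[{\cite[Section 1.6 and Corollary 3.3]{BCS}, using \cite{Be}}]\label{t.bcs}
A H\"older potential has at most one ergodic hyperbolic equilibrium state homoclinically related to a given hyperbolic fixed point. Such a state is Bernoulli, and its support is the homoclinic class of the point.
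\end{theorem}

\begin{lemma}[{\cite[Section 2.5]{LSYY}}]\label{l.hyp}
If $f\in\PH^0_{A,B}$, every ergodic measure with entropy larger than $\log|\lambda_A|$ is hyperbolic of stable index $2$.
\end{lemma}

\section{Proof of Theorem \ref{A}}

\subsection{Definition of $\cU^r$ and plan of the proof}

Let $\cU^r$ be the $C^r$ interior of the set of maps in $\SH^r$ with the following property.
\begin{itemize}
\item[(H)] For any saddles $x,y$, possibly equal, $W^u(x)\pitchfork W^s(y)$ is dense in $W^u(x)$.
\end{itemize}
Density is a local question, so we work in an open set where a continuation of $p$ has been chosen. Consider the property
\begin{itemize}
\item[(U)] For every saddle $x$, the set $W^u(x)\pitchfork W^s(p)$ is dense in $W^u(x)$.
\end{itemize}
If $f$ and $f^{-1}$ satisfy (U), then $f$ satisfies (H). Indeed, $W^s(y)$ meets $W^u(p)$ transversally, so by the inclination lemma it accumulates on compact parts of $W^s(p)$. By symmetry, it is enough to prove the assertions on openness and density for (U). By Lemma~\ref{l.flat}, (U) holds if $f$ has no tangency, and also if $f$ has no flat continuum.

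\begin{definition}
A \emph{focus} is a periodic point $e$ whose center eigenvalues are non-real and of modulus less than $1$. It is \emph{global} if $W^s(\Orb(e))$ meets every leaf of $\cF^u$.
\end{definition}

The stable manifold of a focus is three-dimensional and tangent to $E^{cs}$. By Remark~\ref{r.compact}, having a global focus is a $C^1$ open property.

\begin{proposition}\label{p.dich}
For $1\le r\le\infty$, every nonempty open subset of $\SH^r$ contains a nonempty open set in which either no map has a tangency, or every map has a global focus.
\end{proposition}

\begin{proposition}\label{p.focus}
A map in $\SH^2$ with a global focus has no flat continuum.
\end{proposition}

\begin{proposition}\label{p.c1}
Every nonempty open subset of $\SH^1$ consisting of maps with a global focus contains a nonempty open set in which either no map has a tangency, or no map has a flat continuum.
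\end{proposition}

\begin{proposition}\label{p.lb}
For $r\geq2$, every map in $\SH^r_{lb}$ has a $C^2$ neighborhood in which {\rm(U)} holds on a $C^2$ open and $C^r$ dense set.
\end{proposition}

Propositions~\ref{p.dich} and~\ref{p.focus} give the density of $\cU^r$ for $r\geq2$. Propositions~\ref{p.dich} and~\ref{p.c1} give it for $r=1$. Proposition~\ref{p.lb} gives the last assertion of Theorem~\ref{A}.

\subsection{Proof of Proposition \ref{p.dich}}

Put $\psi=\log|\det Df|E^c|$. Let $\cJ$ be the $C^1$ open set of maps for which $\Lambda$ contains periodic orbits $O_-$ and $O_+$ on which the average of $\psi$ is negative and positive, respectively.

\begin{lemma}\label{l.jac}
The set $\cJ$ is $C^r$ dense.
\end{lemma}

\begin{proof}
The $C^\infty$ maps with $\psi(p)\neq0$ are dense, and we show that they lie in $\cJ$. Suppose that all periodic averages of $\psi$ on $\Lambda$ are nonnegative. The function $\psi$ is H\"older, and $f|\Lambda$ is H\"older conjugate to $B$. The sub-action theorem \cite{LT} then gives a continuous function $v$ on $\Lambda$ with $\psi\geq v\circ f-v$. So $f|\Lambda$ has Jacobian at least $1$ for the measure $e^{-v}\,d\mathrm{area}$. The total mass is preserved, so this Jacobian is identically $1$. Hence $\psi(p)=0$, a contradiction. The other sign is symmetric.
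\end{proof}

\begin{lemma}\label{l.tang}
Suppose that $f\in\SH^r\cap\cJ$ has a tangency. Then $f$ is a $C^r$ limit of maps with a focus. It is also a $C^1$ limit of maps having a periodic point with center eigenvalues $\pm i$.
\end{lemma}

\begin{proof}
The bundle $E^c$ is trivial, because $f$ is joined to $A\times B$ through partially hyperbolic maps. We identify its fibers with $\RR^2$ by a continuous orthonormal frame, and write $R_\theta$ for the rotation of angle $\theta$.

Let $y\in W^u(x)\cap W^s(\Lambda)$ be the tangency. Then $y\notin\Lambda\cup\Orb(x)$, since otherwise $x,y\in\Lambda$, where there are no tangencies. The closed set $\Lambda\cup\Orb(x)\cup\Orb(y)$ meets $\cF^s(x)$ in a countable set, so we can choose $y'\in\cF^s(x)\cap W^u(\Lambda)$ outside it. The points $y,y'$ are isolated in the compact set
$$
Y=\Lambda\cup\Orb(x)\cup\Orb(y)\cup\Orb(y').
$$
Fix small disjoint closed balls about them that contain no other point of $Y$.

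By the shadowing lemma near $\Orb(x)$ and near $\Lambda$, there are orbit segments
$$
a_k,\dots,f^{m_k}(a_k)\qquad\text{and}\qquad b_k,\dots,f^{n_k}(b_k),\qquad m_k,n_k\to\infty,
$$
with $a_k,f^{n_k}(b_k)\to y'$ and $b_k,f^{m_k}(a_k)\to y$. The first follows the forward orbit of $y'$, then $\Orb(x)$, then the backward orbit of $y$. The second follows the forward orbit of $y$, then an orbit segment in $\Lambda$, then the backward orbit of $y'$. Their intermediate points avoid the two balls.

We choose the segment in $\Lambda$ after $m_k$. Since $f|\Lambda$ has specification, we may prescribe long stays near $O_-$, $O_+$ and $p$. We make $m_k+n_k$ even. We also make the average of $\psi$ over the two segments together converge to a negative number (for the first assertion) or to zero (for the second).

Let $P_k=Df^{m_k}|E^c(a_k)$ and $Q_k=Df^{n_k}|E^c(b_k)$. Passing to a subsequence, $P_k/\|P_k\|\to P$ and $Q_k/\|Q_k\|\to Q$. Near $\Lambda$, the bundle $E^c$ carries stable and unstable cone fields. The unstable cones give $\|Q_k\|\to\infty$. Pulling back a vector of the stable cone from the end of the passage near $\Lambda$, we get unit vectors $v_k$ with $Q_kv_k\to0$. Any limit of the $v_k$ is contracted in the future, so it spans $L^s(y)$. Thus $Q$ has rank one and kernel $L^s(y)$.

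The same argument for $f^{-1}$ shows that the limits of $P_k^{-1}/\|P_k^{-1}\|$ have kernel $\ell(y)$. In dimension two these limits are, up to sign, the adjugate of $P$. Hence $P$ has rank one and image $\ell(y)$.

Fix an arbitrarily small $\theta'$ with $N=PR_{\theta'}Q\neq0$. The kernel and the image of $N$ both equal $L^s(y)=\ell(y)$. So the trace of $R_\theta N$ is a nonzero multiple of $\sin\theta$. By the intermediate value theorem, there are $\theta_k\to0$ such that
$$
M_k=R_{\theta_k}P_kR_{\theta'}Q_k
$$
has trace zero for large $k$. Also $\det M_k>0$, because $m_k+n_k$ is even.

Near $y'$, take an affine map close to the identity which sends $f^{n_k}(b_k)$ to $a_k$, matches the splittings $E^s\oplus E^c\oplus E^u$ at these points, and acts as $R_{\theta'}$ on the center. Near $y$, do the same with $f^{m_k}(a_k)$, $b_k$ and $R_{\theta_k}$. Cut off these maps by fixed bump functions supported in the two balls. This gives a diffeomorphism $\phi$, which is as $C^\infty$ close to $\id$ as we wish when $\theta'$ is small and $k$ is large.

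For $\phi\circ f$ the point $b_k$ has period $m_k+n_k$. Along its orbit the splitting of $f$ is invariant and lies in the usual invariant cones, so it is the splitting of $\phi\circ f$. The center return map is $M_k$, with eigenvalues $\pm i\sqrt{\det M_k}$.

In the first case $\det M_k<1$, so $b_k$ is a focus. In the second case the factor $(\det M_k)^{-1/(2m_k+2n_k)}$ tends to $1$. By Franks' lemma \cite{F2}, a $C^1$ small perturbation multiplies the center derivative by this factor at each point of the orbit. The eigenvalues become $\pm i$.
\end{proof}

The next lemma makes a focus global. We will use it twice more.

\begin{lemma}\label{l.visit}
Let $f\in\SH^\infty$, let $U$ be an open set meeting $\Lambda$, and let $Y\supset\Lambda$ be a finite invariant union of center leaves. There are diffeomorphisms $\phi$ arbitrarily $C^\infty$ close to $\id$, all equal to $\id$ on one fixed neighborhood of $Y$, such that $g=\phi\circ f$ has these properties:
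\begin{enumerate}
\item for every $z\in\Lambda$, the leaf $\cF^u_g(z)$ contains a point of $W^s_g(\Lambda)$ whose forward orbit visits $U$ infinitely often;
\item every leaf of $\cF^u_g$ has an iterate meeting $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The union of the leaves violating (2) is compact and invariant. If it is nonempty, it meets $W^s_g(\Lambda)$, and hence $\Lambda$. So (1) implies (2).

Choose $\kappa>0$ such that the set $Z$ of Lemma~\ref{l.dim} has upper box dimension less than $3-\kappa$. Local leaves of $\cF^u$ depend H\"older continuously on the point \cite{PSW}, say with exponent $\theta$. Applying an iterate of $f$, the same exponent works for $u$-arcs of any bounded length. Fix an integer $N>2/(\kappa\theta)$.

Take homoclinic points $q_i=t_ie^u\neq0$ of the fixed point $0$ of $A$, $1\le i\le N$, on distinct orbits. For a small $\eta>0$ and $z\in\Lambda$, put
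$$
S_i=\pi^{-1}(q_i+[-\eta,\eta]e^s),\qquad I_i(z)=\{h^u_t(z):|t-t_i|\le\eta\}.
$$
Each $q_i$ is isolated in the closure of the union of these orbits. So the leaves $\pi^{-1}(q_i)$ have disjoint compact neighborhoods $V_i$ which miss $Y$ and all the sets $f^n(S_j)$ and $f^{-n}(I_j(z))$ with $n\geq1$. Let $\chi_i$ be a smooth function supported in $V_i$ and equal to $1$ near $\pi^{-1}(q_i)$. For small $\tau=(\tau_i)\in(\RR^4)^N$, define
$$
\phi_\tau=\id+\sum_i\chi_i\tau_i,\qquad g=\phi_\tau\circ f.
$$

By the choice of the $V_i$, points of $S_i$ have the same forward orbits under $f$ and $g$. Also $g^{-n}(\phi_\tau(I_i(z)))=f^{-n}(I_i(z))$ for $n\geq1$, so $\phi_\tau(I_i(z))\subset\cF^u_g(z)$. The arc $I_i(z)$ crosses $S_i$ transversally at a point of $\pi^{-1}(q_i)$. Hence for small $\tau$, uniformly in $z$, there is $v_i\in I_i(z)$ with $v_i+\tau_i\in S_i\cap\cF^u_g(z)$.

Let $Z_{i,k}=\{w\in S_i:f^n(w)\notin U\text{ for all }n\geq k\}$. If (1) fails for $\tau$, then for some $k$
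\begin{equation}\label{e.bad}
\tau\in\bigcup_{z\in\Lambda}\ \prod_{i=1}^N\bigl(Z_{i,k}-I_i(z)\bigr).
\end{equation}
Fix $k$. An iterate of $Z_{i,k}$ lies in $Z$, so $Z_{i,k}$ is covered by $C\delta^{\kappa-3}$ balls of radius $\delta$. Cover $\Lambda$ by $C\delta^{-2/\theta}$ sets of diameter $\delta^{1/\theta}$. As $z$ ranges over one of them, the arcs $I_i(z)$ are covered by $C\delta^{-1}$ balls of radius $\delta$. The corresponding differences $Z_{i,k}-I_i(z)$ thus fill a volume of at most $C\delta^{\kappa-3}\delta^{-1}\delta^4=C\delta^\kappa$.

The set in \eqref{e.bad} therefore has outer measure at most $C\delta^{N\kappa-2/\theta}$. Letting $\delta\to0$, it is a null set. So (1) holds for almost every small $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.dich}]
By Lemma~\ref{l.jac} we may assume that the given open set $\cV$ lies in $\cJ$. Suppose that some map in $\cV$ has a tangency. By Lemma~\ref{l.tang} some $f\in\cV$ has a focus $e$. Foci persist, so we may take $f$ of class $C^\infty$.

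Since $\cF^s(e)$ meets $W^u(\Lambda)$, there is $z_0\in\Lambda$ whose leaf $\cF^u(z_0)$ crosses $W^s(e)$. By transversality, the same holds for all points of a neighborhood $U$ of $z_0$ and all maps $C^1$ close to $f$. Lemma~\ref{l.visit}(2) now gives a map in $\cV$ for which the focus is global, and this is an open property.
\end{proof}

\subsection{Proof of Proposition \ref{p.focus}}

\begin{proof}
Let $e$ be a global focus of period $k$. Put $F=f^k$ and $\lambda=\lambda_A^k$. Let $\mathrm{pr}$ be the linear projection onto $E^c(e)$ along $E^s(e)\oplus E^u(e)$. Near $e$ it is injective on local center leaves, and we use it to identify each center plane with $E^c(e)$. For a suitable inner product, $DF|E^c(e)=\rho R$, where $0<\rho<1$ and $R\neq\pm\id$ is a rotation.

Suppose that $\gamma$ is a flat continuum. Let $\delta>0$ be small; the constants below do not depend on it. By Remark~\ref{r.compact}, every $u$-arc meets $W^s(\Orb(e))$. Move $\gamma$ slightly by $h^u_t$, iterate it, and pass to a subcontinuum. We may then assume that $\gamma$ lies in the $\delta$-neighborhood of $e$ in $W^s_{loc}(e)$.

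Choose $t$ with $w=h^u_t(e)\in W^s(\Lambda)$, so small that $h^u_t$ moves every point by less than $\delta$ along its leaf. Put
$$
\gamma_n=h^u_{\lambda^{-n}t}(\gamma).
$$
The sets $F^n(\gamma_n)=h^u_t(F^n(\gamma))$ converge to $w$. They project under $\pi$ to points $\pi(w)+s_ne^s$ with $s_n\to0$, so they lie in a fixed $\Sigma_T$. In particular $\gamma_n\subset W^s(\Lambda)$. By flatness and Lemma~\ref{l.level}, $\gamma_n$ is a $C^1$ arc tangent to $L^s$ for large $n$.

There is $\nu<1$ such that, for $b\in\gamma_n$ and $0\le j\le n$,
$$
d(F^j(b),e)\le C\delta(\nu^j+\nu^{n-j}).
$$
Both $DF$ and $E^c$ are H\"older, with some exponent $\theta$. So the errors $\|\rho^{-1}DF|E^c(F^j(b))-R\|$, $0\le j<n$, have sum at most $C\delta^\theta$. Since $R$ is an isometry,
$$
\|\rho^{-n}DF^n|E^c(b)-R^n\|\le C\delta^\theta.
$$
The field $L^s$ is invariant, and continuous on $\Sigma_T$. Hence, for large $n$, all tangent lines of $\mathrm{pr}(\gamma_n)$ lie within angle $C\delta^\theta$ of $R^{-n}L^s(w)$. The same is then true of its chords.

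Fix distinct points $a,a'\in\gamma$. The nonzero vector $\mathrm{pr}(a'-a)$ is a limit of chords of $\mathrm{pr}(\gamma_n)$ as $n\to\infty$. So it lies within angle $C\delta^\theta$ of $R^{-n}L^s(w)$ for all large $n$. But the angle between two consecutive lines $R^{-n}L^s(w)$ is a positive constant determined by $R$. This is a contradiction for small $\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{p.c1}}

For $C^1$ maps the errors in the last proof need not be summable. We get around this by forcing flat continua to grow to a definite size, which allows us to pass to a smooth limit.

\begin{lemma}\label{l.expand}
Let $\cV\subset\SH^1$ be an open set containing a map with a periodic point $e$ whose center eigenvalues are $\pm i$. Then there are a $C^\infty$ map $f_2\in\cV$ and an integer $n_0$ with the following property. Every $u$-arc $J$ of $f_2$ of length $1$ contains a subarc $J'$ such that, for some $1\le n\le n_0$, the arc $f_2^n(J')$ has length $2$ and $m(Df_2^n|E^c)\geq3$ on $J'$.
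\end{lemma}

\begin{proof}
{\bf Step 1: a linear region reached by all $u$-arcs.}
Let $k$ be the period of $e$. Approximate the map by a $C^\infty$ map $f_0\in\cV$ which is affine near each point of $\Orb(e)$, with the same derivatives there. In suitable affine coordinates $(s,c,u)\in\RR\times\RR^2\times\RR$ at $e$, the map $f_0^k$ coincides on the box $\{|s|,|c|,|u|\le3\}$ with
$$
F(s,c,u)=(\sigma s,Rc,\nu u),\qquad |\sigma|<1<|\nu|,
$$
where $R$ is a rotation. We scale the coordinates so that this box is disjoint from its first $k-1$ iterates.

The disc $D=\{s=u=0,\ |c|\le3\}$ lies in $\cF^c(e)$, because its orbits stay close to that of $e$ and $A$ is expansive. Along $D$ the bundles $E^s,E^c,E^u$ are the coordinate directions.

Choose an open interval $I$ with $\bar I\subset(0,1)$ such that the sets $\sigma^j\bar I$ are pairwise disjoint. The disc $P_0=I\times\{|c|<1\}\times\{0\}$ is forward asymptotic to $D$, so it is tangent to $E^{cs}$. It therefore meets the dense $\cF^u$-saturated set $W^u(\Lambda)$. Take a small neighborhood $U$ of a point of $\Lambda$ whose leaf crosses $P_0$. All leaves through $U$ cross $P_0$, and they still do after small $C^1$ changes of $f_0$ and $P_0$.

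Apply Lemma~\ref{l.visit}, with $Y$ the union of $\Lambda$ and the orbit of $\cF^c(e)$. All the resulting maps $g$ equal $f_0$ on a fixed neighborhood of $Y$. So $g^k=F$ on a fixed thinner box
$$
\mathcal B=\{|s|\le\eta,\ |c|\le3,\ |u|\le\eta\}.
$$
We take $\eta$ so small that, for all maps near $f_0$, the three bundles are close to the coordinate directions on $\mathcal B$. In particular, $u$-arcs in $\mathcal B$ are graphs over the $u$-axis with slope at most $1$.

Fix $j_0$ with $|\sigma|^{j_0}<\eta$. Let $P=F^{j_0}(P_0)$ and rename $\sigma^{j_0}I$ as $I$, so that $P=I\times\{|c|<1\}\times\{0\}$. When $g$ is close to $f_0$, the disc $g^{-kj_0}(P)$ is close to $P_0$. Thus we can fix $f_1=g\in\cV$ such that every strong unstable leaf has an iterate crossing $P$. By Remark~\ref{r.compact} there is $n_1$ such that, for every $g$ that is $C^1$ close to $f_1$:
\begin{itemize}
\item[$(*)$] the middle third of each $u$-arc of length $1$ contains a point $a$ with $g^i(a)\in P$ for some $0\le i\le n_1$.
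\end{itemize}

{\bf Step 2: the perturbation.}
Let $K$ be a large number, to be fixed in terms of $f_1,n_1,\eta$. For each point of $\RR^2/\mathbb Z^2$, some diffeomorphism isotopic to the identity has conorm larger than $K$ near that point. By compactness we get $N\in\mathbb N$, $\delta\in(0,1)$, and a smooth path $(\Psi_t)_{0\le t\le N}$ of diffeomorphisms of $\RR^2$ commuting with integer translations, with the following properties. We have $\Psi_0=\id$, and for each closed disc of radius $\delta$ there is $l\in\{1,\dots,N\}$ such that $m(D\Psi_l)\geq K$ on that disc.

Let $\vartheta:\RR\to[0,N]$ be smooth, supported in $(0,1)$, and equal to $l$ on $\Delta_l=[4^{-l}\delta,2\cdot4^{-l}\delta]$ for each $l$. For a large integer $M$, and then a small $\omega>0$, set
$$
\Theta_j(s,c,u)=\Bigl(s,\ \omega\,\Psi_{\frac jM\vartheta(u/\omega)}(c/\omega),\ u\Bigr),\qquad 0\le j\le M.
$$
Rescaling does not change the size of first derivatives. So the derivative of $\Theta_j\Theta_{j-1}^{-1}$ tends to the identity as $M\to\infty$, uniformly in $j$ and $\omega$. The same holds for
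$$
\phi_j=F^j\Theta_j\Theta_{j-1}^{-1}F^{-j},
$$
since this conjugation rotates the variable $c$ and multiplies the partial derivative of $c$ in $u$ by $\nu^{-j}$. Moreover $\phi_j$ changes only $c$, moves points by $O(\omega)$, and is the identity for $|u|\geq|\nu|^M\omega$.

Take an open interval $I'\supset\bar I$ such that the sets $\sigma^j\bar I'$, $j\geq0$, are disjoint and contained in $(-\eta,\eta)$. Independently of $\omega$, choose bump functions $\chi_j(s,c)$, $1\le j\le M$, with disjoint supports in $\{|s|<\eta,|c|<3\}$. We require $\chi_j=1$ on $\sigma^jI'\times\{|c|\le2\}$, and $\chi_j=0$ when $s\in\sigma^iI'$ with $i\geq 0$, $i\neq j$. Put
$$
\phi=\id+\sum_{j=1}^M\chi_j\cdot(\phi_j-\id),\qquad f_2=\phi\circ f_1.
$$
For $M$ large and then $\omega$ small, $\phi$ is supported in $\mathcal B$ and is as $C^1$ close to $\id$ as we wish. So $f_2\in\cV$ and $f_2$ satisfies $(*)$. By induction on $j$,
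\begin{equation}\label{e.tower}
f_2^{kj}=F^j\circ\Theta_{\min\{j,M\}}\quad\text{on }\{s\in I',\ |c|\le3/2,\ |\nu^ju|\le\eta\}.
\end{equation}

{\bf Step 3: the expansion.}
Let $J$ be a $u$-arc of $f_2$ of length $1$, and take $a,i$ from $(*)$. For small $\omega$, the arc $f_2^i(J)$ contains a graph over $0\le u\le\delta\omega$ starting at $f_2^i(a)$. Along this graph $s\in I'$, $|c|\le3/2$, and $c/\omega$ stays in a disc of radius $\delta$. Choose $l$ for this disc, and let $J''$ be the part of the graph over $\omega\Delta_l$.

Let $j$ be the largest integer with $|\nu|^j\omega\max\Delta_l\le\eta$. For small $\omega$ we have $j\geq M$ and $|\nu|^j\geq K$. By \eqref{e.tower}, the derivative $Df_2^{kj}$ is block diagonal on $J''$, and it expands the $(c,u)$-component of each vector by at least $K$. Both $J''$ and its image lie in $\mathcal B$, where this component of a center vector is comparable to its norm. Hence $m(Df_2^{kj}|E^c)\geq K/C$ on $J''$.

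The coordinate $u$ varies by at least $\eta/(2|\nu|)$ on $f_2^{kj}(J'')$. So this arc has length at least $2$ after $n_2$ further iterates, with $n_2$ independent of $K$. The first $i\le n_1$ and the last $n_2$ iterates reduce the conorm by a factor which is also independent of $K$. For large $K$, a subarc of $f_2^{-i}(J'')$ is therefore as required, with $n=i+kj+n_2$. Only finitely many values of $n$ occur.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.c1}]
We may assume that the given open set $\cV$ lies in $\cJ$ and contains a map with a tangency. Lemmas~\ref{l.tang} and~\ref{l.expand} give $f_2\in\cV$. This map is smooth and has a global focus, so by Proposition~\ref{p.focus} it has no flat continuum.

By compactness of the space of unit $u$-arcs, there is $\rho>0$ such that the following holds for every $g$ that is $C^1$ close to $f_2$. Each unit $u$-arc contains a subarc $J'$ which some $g^n$, $1\le n\le n_0$, maps onto a unit $u$-arc. Moreover, $g^n$ at least doubles the center distance from any point of $J'$ to any point within distance $\rho$ in its center leaf.

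Suppose that such a $g$ has a flat continuum $\gamma$, with $\xi$ constant on $h^u_t(\gamma)$ for $|t|\le2t_0$. Pick $a\in\gamma$. After iterating, we may assume that $\{h^u_t(a):|t|\le t_0\}$ has length at least $1$. Applying the previous paragraph repeatedly gives nested subarcs, with a common point $h^u_{t_1}(a)$. Along its forward orbit, center distances smaller than $\rho$ are doubled in each successive block of iterates.

Therefore $g^n(h^u_{t_1}(\gamma))$ has diameter at least $\rho$ for arbitrarily large $n$. Taking a subcontinuum, we obtain a center continuum $\gamma_g$, of diameter between $\rho/4$ and $\rho$, such that $\xi$ is constant on $h^u_t(\gamma_g)$ for all $|t|\le1$.

Suppose that this happened for a sequence $g\to f_2$. After integer translations, a subsequence of the $\gamma_g$ converges in the Hausdorff metric. Since $\pi$, $\xi$ and $h^u_t$ depend continuously on the map, the limit is a flat continuum of $f_2$, which is impossible. So no map in some $C^1$ neighborhood of $f_2$ has a flat continuum.
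\end{proof}

\subsection{Proof of Proposition \ref{p.lb}}

\begin{proof}
Call a plane field $\Pi$ along an open $u$-arc \emph{tangential} if $E^u\subset\Pi\subset E^{cu}$ everywhere and $L^s\subset\Pi$ at the points of $W^s(\Lambda)$. Images of Lipschitz tangential fields under a $C^2$ map $g$ of the class are again Lipschitz and tangential.

The derivative at $\Pi$ of the action of $Dg^n$ on the Grassmannian has norm at most
$$
\frac{\|Dg^n|_{\RR^4/\Pi}\|}{m(Dg^n|\Pi)}\le C\,\frac{\|Dg^n|E^c\|}{m(Dg^n|E^c)}.
$$
By \eqref{e.bunch} on $\Lambda$, we can fix $n$ such that this is less than $\frac12\|Dg^n|E^u\|$ near $\Lambda$. Hence $g^n$ sends a $\varsigma$-Lipschitz tangential field on a $u$-arc near $\Lambda$ to a $(\varsigma/2+C_0)$-Lipschitz one. The constants are uniform for $g$ in a $C^2$ neighborhood of the given map, and we work in this neighborhood.

Fix a small $\epsilon>0$. Let $X_g$ be the set of points whose open $u$-arc of radius $\epsilon$ carries a $3C_0$-Lipschitz tangential field. By the Arzel\`a--Ascoli theorem and the continuity of $L^s$, the set $\{(g,z):z\in X_g\}$ is closed. The estimate above shows:
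\begin{itemize}
\item[$(**)$] if a $u$-arc around $w\in W^s(\Lambda)$ carries a Lipschitz tangential field, then $g^j(w)\in X_g$ for all large $j$.
\end{itemize}
Let $K_g=\{z\in\Lambda:\Orb(z)\subset X_g\}$. The condition $K_g=\emptyset$ is $C^2$ open. It also implies (U). Indeed, if (U) fails, then by Lemma~\ref{l.flat} the $C^1$ field $TW^u(x)$ is tangential along some $u$-arc. By $(**)$, the $\omega$-limit set of any point of $W^s(\Lambda)$ on this arc lies in $K_g$. It remains to prove that the condition is $C^r$ dense.

Start from a $C^\infty$ map $f$. We first arrange that $p\notin X_f$. Take $w\neq p$ in $\cF^u_{loc}(p)\cap W^s(\Lambda)$ and put $w_j=f^{-j}(w)$. Let $g=\phi\circ f$, where $\phi$ is $C^\infty$ close to $\id$, is supported in a small ball about $f(w)$, fixes $f(w)$ and the splitting there, and slightly rotates $E^c(f(w))$. The orbit of $w$ and the splitting along it do not change, but $L^s_g(w)\neq L^s_f(w)$.

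If $p$ belonged to both $X_f$ and $X_g$, the angle between $L^s_f(w_j)$ and $L^s_g(w_j)$ would be $O(d(w_j,p))$. But these lines are the images under $Df^{-j}$ of two fixed distinct lines. So their angle is at least
$$
C^{-1}\,m(Df^j|E^c(w_j))\,/\,\|Df^j|E^c(w_j)\|.
$$
This contradicts \eqref{e.bunch} at $p$. Replacing $f$ by $g$ if necessary, we have $p\notin X_f$.

Now some neighborhood $U$ of $p$ misses $X_g$ for all $g$ near $f$. Take such a $g$ from Lemma~\ref{l.visit}, and suppose that $z\in K_g$. Pushing forward the fields at the points $g^{-j}(z)$, we see that every bounded arc of $\cF^u_g(z)$ carries a Lipschitz tangential field. By $(**)$, each point of $\cF^u_g(z)\cap W^s_g(\Lambda)$ visits $U$ only finitely often in the future. This contradicts Lemma~\ref{l.visit}(1). Hence $K_g=\emptyset$.
\end{proof}

\section{Proof of Corollary \ref{B}}

\begin{proof}
The closure of $W^u(p)$ contains $\Lambda$ and is saturated by $\cF^u$. So it contains the dense set $W^u(\Lambda)$. By (H), transverse homoclinic points of $p$ are dense in $W^u(p)$, and hence in $\TT^4$. They belong to the homoclinic class of $p$ by the Birkhoff--Smale theorem. The assertion on measures follows from Theorems~\ref{t.katok} and~\ref{A}.
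\end{proof}

\section{Proof of Theorem \ref{C}}

The main step needs no perturbation and holds in class $C^1$.

\begin{proposition}\label{p.leaf}
Let $f\in\SH^1$, and let $x$ be a saddle such that $W^s(x)\cap W^u(x)\cap\cF^c(x)$ contains a point $y\neq x$. Then $x$ is homoclinically related to $p$.
\end{proposition}

\begin{proof}
Let $k$ be the period of $x$. The unstable curve $\gamma$ of $x$ for $f^k|\cF^c(x)$ is the image of an injective immersion $\iota:\RR\to\TT^4$ with $\iota(0)=x$. Let $\tilde\gamma\subset\RR^4$ be a lift of it.

Suppose that $W^u(x)\pitchfork W^s(p)=\emptyset$. By Lemma~\ref{l.flat} with $O=W^u(x)$, the function $\xi$ is constant on $h^u_t(\tilde\gamma)$ for every $t$. The set $\beta(\tilde\gamma)$ lies in an unstable line of $B$, and its unstable coordinate is constant, so it is a point. The map $\pi$ is also constant on $\tilde\gamma$. Since $H-\id$ is bounded, $\tilde\gamma$ is bounded.

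Choose $t$ with $h^u_t(\cF^c(x))\subset W^s(\Lambda)$. Then $h^u_t(\tilde\gamma)$ is a bounded subset of one of the lines of Lemma~\ref{l.level}. So $h^u_t(\gamma)$ lies in a compact arc embedded in $\TT^4$. A continuous injective map from $\RR$ to an arc is monotone. Therefore $\iota(t_j)$ cannot converge to $x$ when $|t_j|\to\infty$. But the points $f^{kj}(y)\in\gamma$ do exactly this, a contradiction.

The same argument for $f^{-1}$ gives $W^s(x)\pitchfork W^u(p)\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\mu$ be ergodic with $h_\mu(f)>\log|\lambda_A|$. By Lemma~\ref{l.hyp} and Theorem~\ref{t.katok}, there is a basic set $\Gamma$ of stable index $2$, with entropy larger than $\log|\lambda_A|$, whose periodic orbits are related to $\mu$.

The number of fixed points of $f^n|\Gamma$ has upper exponential growth rate $h_{top}(f|\Gamma)$. They project to fixed points of $A^n$, of which there are at most $C|\lambda_A|^n$. So there are center leaves containing arbitrarily many periodic points of $\Gamma$. In particular, we can find distinct periodic points $x,x'\in\Gamma$, as close as we wish, with $\pi(x)=\pi(x')$.

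Their local invariant manifolds meet transversally at points
$$
y\in W^u_{loc}(x)\cap W^s_{loc}(x'),\qquad y'\in W^u_{loc}(x')\cap W^s_{loc}(x).
$$
The full $A$-orbits of $\pi(y)$ and $\pi(y')$ stay close to that of $\pi(x)$. By expansivity, $y,y'\in\cF^c(x)$. Thus $x$ and $x'$ form a transverse heteroclinic cycle for an iterate of $f$ restricted to the surface $\cF^c(x)$. By the inclination lemma, $x$ has a homoclinic point in that surface. Proposition~\ref{p.leaf} shows that $x$, and hence $\mu$, is related to $p$. This proves (1).

Under the hypothesis of (2), an ergodic equilibrium state has entropy at least $P_{top}(\varphi)-\sup\varphi>\log|\lambda_A|$. By (1) and Theorem~\ref{t.bcs} there is at most one, and it has the stated properties. Almost every ergodic component of an equilibrium state is an equilibrium state, so uniqueness holds among all invariant measures. For $C^\infty$ maps, existence follows from the upper semicontinuity of entropy \cite{N2}.

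Finally, $A\times B$ is a factor of $f$, so $P_{top}(\varphi)\geq\log|\lambda_A|+\log|\lambda_B|+\inf\varphi$. This gives the last assertions.
\end{proof}

\section{Proof of Theorem \ref{D}}

\begin{proof}
Let $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Near $0\in\TT^2$ use orthonormal coordinates in which $B(y_1,y_2)=(\lambda_By_1,\lambda_B^{-1}y_2)$. Let $\chi$ be a smooth function supported in $\{|y|<1/4\}$ and equal to $1$ near $0$. Let $\Phi_t$ be the flow of
$$
\dot y_1=\partial_2G,\qquad \dot y_2=-\partial_1G,\qquad\text{where }G=-y_1y_2\chi(y).
$$
It preserves area and the segment $S=\{y_1=0,\ |y_2|<1/4\}$. It fixes $0$, with derivative $\operatorname{diag}(e^{-t},e^t)$.

Fix a periodic point $b_1\neq0$ of $B$ and a smooth function $a:\TT^2\to[0,\infty)$ with
$$
a(0)=0,\qquad a(b_1)>\log\lambda_B,\qquad \int a>\log\lambda_B.
$$
Let $L$ bound the derivatives of $(\Phi_t\circ B)^{\pm1}$ for $0\le t\le\max a$. Let $A$ be a power of $B$ with $Ab_1=b_1$ and $\lambda_A>L^3$. Define the volume preserving map
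$$
f(b,y)=\bigl(Ab,\ \Phi_{a(b)}(By)\bigr).
$$
It is partially hyperbolic. Its center is vertical, and $E^s,E^u$ are graphs over the eigenlines of $A$. In an adapted metric the strong rates are $\lambda_A^{\pm1}$ and the center rates lie in $[L^{-1},L]$, so all the bunching conditions hold. Replacing $a$ by $ta$, $0\le t\le1$, shows that $f\in\PH^0_{A,B}$. On the leaf of $p=(0,0)$ the map equals $B$. Thus $f\in\SH^\infty_b$.

Consider the fixed point $x=(b_1,0)$ and the ergodic measure $\mu=\mathrm{Leb}\times\delta_0$, whose entropy is $\log\lambda_A$. Along $\TT^2\times\{0\}$ the center derivative is
$$
\operatorname{diag}\bigl(\lambda_Be^{-a(b)},\ \lambda_B^{-1}e^{a(b)}\bigr).
$$
So $x$ and $\mu$ are hyperbolic of stable index $2$. The direction $y_2$ is unstable for both of them, while it is stable for $p$.

The three-manifold $N=\TT^2\times S$ satisfies $f(N)\subset N$. For $f|N$, the point $p$ has a two-dimensional local stable manifold. Likewise, $x$ and $\mu$-almost every point have two-dimensional local unstable manifolds. By dimension, these are also the local invariant manifolds for $f$. Hence $W^s_{loc}(p)\subset N$. By forward invariance of $N$, also $W^u(z)\subset N$ for $z=x$ and for $\mu$-almost every $z$.

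A large iterate of any point of $W^u(z)\cap W^s(p)$ lies in $W^s_{loc}(p)$. There both tangent planes are contained in the three-dimensional space $TN$. So no such intersection is transverse, and neither $x$ nor $\mu$ is homoclinically related to $p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} C.~F. \'Alvarez. Hyperbolicity of maximal entropy measures for certain maps isotopic to Anosov. arXiv:2011.06649.

\bibitem{Be} S.~Ben Ovadia. Symbolic dynamics for non-uniformly hyperbolic diffeomorphisms of compact smooth manifolds. {\em J. Mod. Dyn.}, 13:43--113, 2018.

\bibitem{BD} C.~Bonatti and L.~J. D\'\i az. Persistent nonhyperbolic transitive diffeomorphisms. {\em Ann. of Math.}, 143:357--396, 1996.

\bibitem{BDP} C.~Bonatti, L.~J. D\'\i az, and E.~R. Pujals. A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources. {\em Ann. of Math.}, 158:355--418, 2003.

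\bibitem{BS} M.~Brin and G.~Stuck. {\em Introduction to dynamical systems}. Cambridge Univ. Press, 2002.

\bibitem{BCS} J.~Buzzi, S.~Crovisier, and O.~Sarig. Measures of maximal entropy for surface diffeomorphisms. {\em Ann. of Math.}, 195:421--508, 2022.

\bibitem{CP} M.~Carvalho and S.~A. P\'erez. Periodic points and measures for a class of skew-products. {\em Israel J. Math.}, 245:455--500, 2021.

\bibitem{DQ} C.~Dong and Q.~Qiao. Finiteness of ergodic measures of maximal entropy for certain skew product systems. arXiv:2610.34209.

\bibitem{FPS} T.~Fisher, R.~Potrie, and M.~Sambarino. Dynamical coherence of partially hyperbolic diffeomorphisms of tori isotopic to Anosov. {\em Math. Z.}, 278:149--168, 2014.

\bibitem{F1} J.~Franks. Anosov diffeomorphisms. In {\em Global Analysis}, Proc. Sympos. Pure Math. XIV, pages 61--93. Amer. Math. Soc., 1970.

\bibitem{F2} J.~Franks. Necessary conditions for stability of diffeomorphisms. {\em Trans. Amer. Math. Soc.}, 158:301--308, 1971.

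\bibitem{K} A.~Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. {\em Publ. Math. IH\'ES}, 51:137--173, 1980.

\bibitem{KH} A.~Katok and B.~Hasselblatt. {\em Introduction to the modern theory of dynamical systems}, with a supplement by A.~Katok and L.~Mendoza. Cambridge Univ. Press, 1995.

\bibitem{LSYY} C.~Liang, R.~Saghin, F.~Yang, and J.~Yang. Shub's example revisited. {\em Ergodic Theory Dynam. Systems}, published online 2024. arXiv:2303.17775.

\bibitem{LT} A.~O. Lopes and P.~Thieullen. Sub-actions for Anosov diffeomorphisms. {\em Ast\'erisque}, 287:135--146, 2003.

\bibitem{Man} A.~Manning. There are no new Anosov diffeomorphisms on tori. {\em Amer. J. Math.}, 96:422--429, 1974.

\bibitem{N1} S.~Newhouse. Diffeomorphisms with infinitely many sinks. {\em Topology}, 13:9--18, 1974.

\bibitem{N2} S.~Newhouse. Continuity properties of entropy. {\em Ann. of Math.}, 129:215--235, 1989.

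\bibitem{NY} S.~Newhouse and L.-S. Young. Dynamics of certain skew products. In {\em Geometric dynamics}, Lecture Notes in Math. 1007, pages 611--629. Springer, 1983.

\bibitem{PSW} C.~Pugh, M.~Shub, and A.~Wilkinson. H\"older foliations. {\em Duke Math. J.}, 86:517--546, 1997.

\bibitem{PS} E.~R. Pujals and M.~Sambarino. A sufficient condition for robustly minimal foliations. {\em Ergodic Theory Dynam. Systems}, 26:281--289, 2006.

\bibitem{Sh} M.~Shub. Topologically transitive diffeomorphisms of $T^4$. In {\em Proceedings of the Symposium on Differential Equations and Dynamical Systems}, Lecture Notes in Math. 206, pages 39--40. Springer, 1971.

\end{thebibliography}

\end{document}
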